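# No BKT in Phyllotaxis at Positive Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flack and Nechaev conjectured that the rearrangements of repulsive particles on a compressed cylinder, in Levitov's model of phyllotaxis, are phase transitions which approach the Berezinskii–Kosterlitz–Thouless (BKT) class at strong compression. We study the full particle system, without a lattice ansatz, and prove that at positive temperature it has no transition of any order. The free energy is real analytic in temperature and compression, the Gibbs state is unique, and correlations decay at least as fast as the interaction. This holds for the $1/r^2$ repulsion on the cylinder, and more generally for any repulsion with an axial tail $|x|^{-s}$, $s>1$. The classical one-dimensional theorems need $s>2$. The proof rests on exchanging two replicas at a random cut.

## I. Introduction

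In Levitov's approach to phyllotaxis, repulsive particles form a helical lattice on a cylinder, and axial compression drives this lattice through a sequence of rearrangements [1–3]. Such patterns are observed in the "magnetic cactus" [4]. Tomlinson and Wilkin found numerically that the changes of the ground state appear to be of first order [5].

Flack and Nechaev [6], and Flack, Gorsky and Nechaev [7], expressed the lattice energy for the $1/r^2$ repulsion through the Dedekind $\eta$-function and treated it as a $\beta$-function. They conjectured that each bifurcation is a phase transition in the thermodynamic limit, accompanied by melting, and that these transitions become BKT-like at strong compression.

The general results on one-dimensional systems do not decide this question. They give analyticity for interactions decaying faster than $r^{-2}$ [8, 9]. At $r^{-2}$ an attractive chain does have a transition [10], and it is of BKT type [11]. Slower attractive tails also produce transitions [10]. For repulsive power laws, Lewin's review leaves open whether the restriction to exponents above 2 is needed, even on a line [12]. Boursier obtains decay of correlations for the Riesz gas in one dimension from convexity of the energy in the gaps between particles [13]. A cylinder has competing ground states and no such convexity. The general criteria for repulsive gases [14, 15] restrict the activity.

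We disprove the conjecture at every positive temperature. The main new ingredient is an identity showing that cutting a repulsive tail at a random place lowers the energy on average, scale by scale. The other tools are adapted from earlier work: the energy across a cut [16], exchanges between replicas [17], bisection [18], block dynamics and complete analyticity [19], and the integral identity of Michelen and Perkins [14].

Section II defines the model, states the theorem and analyzes the cut energy. Section III proves the theorem. Section IV discusses its meaning and its limits.

## II. Phyllotaxis, replicas and the cut energy

### A. The model

Take the radius as the unit of length. A point of the cylinder is $p=(x_p,\alpha_p)\in\mathbb R\times S^1$, with $dp=dx\,d\alpha/2\pi$. We identify an interval $I$ with the segment $I\times S^1$. For $N$ particles in $[0,H]$, let

$$Z_{N,H}=\frac1{N!}\int e^{-\beta\sum_{i<j}V(p_i,p_j)}\,dp_1\cdots dp_N,\qquad \Xi_H=\sum_{N\ge0}\lambda^NZ_{N,H}.$$

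The compression parameter of [6] is $y=H/2\pi N$. The free energy per particle is

$$f(\beta,y)=-\lim_{N\to\infty}\frac{1}{\beta N}\ln Z_{N,2\pi yN}.$$

### B. The potential

Let $V$ be measurable, symmetric, and invariant under translations and rotations of the cylinder, with $0\le V(p,q)<\infty$ for $p\ne q$. Writing $x=x_p-x_q$, assume that

$$\bigl|V(p,q)-\kappa|x|^{-s}\bigr|\le C|x|^{-s'}\quad\text{for }|x|\ge1,\tag{1}$$

where $\kappa\ge0$, $s>1$, $s'>2$ and $s'\ge s$. Nothing else is required at short distances. There are two main examples.

- **Power laws.** $V=r^{-\sigma}$ with $\sigma>1$, where $r$ is the geodesic or the chord distance. Here $s=\sigma$ and $s'=\sigma+2$. The $1/r^2$ repulsion is included.
- **Image sums.** $V=\sum_{m\in\mathbb Z}[x^2+(\alpha_p-\alpha_q+2\pi m)^2]^{-\sigma/2}$ with $\sigma>2$. Poisson summation gives $s=\sigma-1$ with an exponentially small remainder. On helical lattices this sum produces the Eisenstein series $E(z,\sigma/2)$ of [6], over its whole real range of convergence.

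**Theorem.** *Under these assumptions:*

*(i) The free energy $f(\beta,y)$ exists and is real analytic for all $\beta>0$, $y>0$. Every point $(\beta_0,\lambda_0)$ with $\beta_0,\lambda_0>0$ has a complex neighborhood in which no $\Xi_H$ vanishes.*

*(ii) For all $\beta,\lambda>0$ there is exactly one infinite-volume Gibbs state.*

*(iii) In this state, bounded observables $F,F'$ of two unit segments at distance $r$ satisfy*

$$|\mathrm{Cov}(F,F')|\le C\,\sup|F|\,\sup|F'|\,(1+r)^{-s}.$$

The proof needs external fields. A *field* is a measurable function $U$ on the cylinder with values in $[0,\infty]$ which equals $\infty$ outside a bounded segment. We say that $U$ *lives in* that segment. Let $Z(U)$, $P_U$ and $E_U$ be the grand partition function, Gibbs measure and expectation with activity $\lambda e^{-\beta U}$. Put $V_p=V(p,\cdot)$ and $V_\omega=\sum_{p\in\omega}V_p$.

Until Section III D we absorb $\beta$ into $V$. Constants $C$ depend only on $V$ and $\lambda$ unless indicated. We use three standard facts.

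**(a)** Given the particles $\omega$ outside a segment, the law inside it is $P_{U'}$, where $U'=U+V_\omega$ on that segment. In particular, a segment $I$ is empty with conditional probability at least $e^{-\lambda|I|}$.

**(b)** Since $U,V\ge0$, the measure $P_U$ is stochastically dominated by the Poisson process of intensity $\lambda$ [20].

**(c)** Let $f_p(\omega)=e^{-V_\omega(p)}$ and $R(U,p)=Z(U+V_p)/Z(U)=E_Uf_p$. By (b), $R\ge c_0>0$ uniformly. The density of $P_{U+V_p}$ with respect to $P_U$ is $f_p/R$. Hence

$$|E_{U+V_p}\Theta-E_U\Theta|\le c_0^{-1}\,(\mathrm{Var}_U\Theta\;\mathrm{Var}_Uf_p)^{1/2}.\tag{2}$$

### C. The cut energy

Let $U$ live in $[0,L]$, $L\ge1$. Take independent samples $\omega,\omega'$ of $P_U$ and form the signed measure $\nu=\omega-\omega'$. For a kernel $k$ and disjoint segments $I,I'$, write

$$k(I,I')=\int_I\int_{I'}k\,d\nu\,d\nu.$$

For a random function $F(t)$ on the axis, define the shift-invariant averages

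$$\langle F\rangle=\frac1L\int_{\mathbb R}E\,F(t)\,dt,\qquad \|F\|_r=\langle|F|^r\rangle^{1/r}.$$

Split $V=v+w$, where

$$v(x)=c\int_0^1u^{s-1}e^{-u|x|}\,du,\qquad c=\kappa/\Gamma(s).$$

Then $v\le C(1+|x|)^{-s}$, and $|w|\le C|x|^{-s'}$ for $|x|\ge1$. Put

$$A_u(t)=\sqrt c\int_{x<t}e^{-u(t-x)}d\nu,\qquad B_u(t)=\sqrt c\int_{x\ge t}e^{-u(x-t)}d\nu.$$

Integration over $t$ gives $\|A_u\|_2=\|B_u\|_2$, and (b) gives $\|A_1\|_4\le C$. The *cut energy* of the tail and the strength of scale $1/u$ are

$$Y(t)=v\bigl((-\infty,t),[t,\infty)\bigr)=\int_0^1u^{s-1}A_uB_u\,du,\qquad \mathcal E(u)=u^s\|A_u\|_2^2.$$

For $u_0\in(0,1]$, let $v^<$ and $Y^<$ denote the contributions of $u<u_0$, and let $v^>=v-v^<$.

**Lemma 1.** *Uniformly in $L$, $U$ and $u_0$,*

$$\|Y_+\|_2\le C,\qquad \int_0^1\mathcal E(u)\frac{du}u\le C,\qquad \langle Y^<\rangle\ge-\mathcal E(u_0).\tag{3}$$

*Moreover, there is an absolutely continuous $\Phi(t)$ such that*

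$$Y^<\le Y+A_1^2+\partial_t\Phi,\qquad \|\Phi\|_1\le C/u_0.\tag{4}$$

*Proof.* Let $\hat Y=V((-\infty,t-\frac12),(t+\frac12,\infty))$. Let $\mathcal G$ be the event that both replicas are empty in $[t-\frac12,t+\frac12]$. On $\mathcal G$, exchanging the right halves of the replicas lowers their total energy by $\hat Y$. The exchange preserves $\mathcal G$ and the Poisson reference measure, so $E[e^{\hat Y}1_{\mathcal G}]=P(\mathcal G)\le1$. By (a), $Ee^{\hat Y}\le e^{2\lambda}$.

The difference $|Y-\hat Y|$ is bounded by a sum over pairs of particles on opposite sides of $t$. A pair at axial distance $r$ contributes $C(1+r)^{-s}$ if one member lies within $\frac12$ of $t$, and $C(1+r)^{-s'}$ otherwise. This sum has a bounded second moment by (b), because $s>1$ and $s'>2$. Since $Y$ vanishes outside $[0,L]$, we obtain $\|Y_+\|_2\le C$.

Next let $\dot A_u=\partial_uA_u$. Both $\dot A_u$ and $A_u+B_u$ are absolutely continuous in $t$, with

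$$\partial_t\dot A_u=-A_u-u\dot A_u,\qquad \partial_t(A_u+B_u)=u(B_u-A_u).$$

The product rule gives the key identity

$$A_uB_u=-\partial_u(uA_u^2)-\partial_t\bigl[\dot A_u(A_u+B_u)\bigr].\tag{5}$$

Average it, multiply by $u^{s-1}$ and integrate by parts over $(0,u_0)$. At fixed $L$ we have $\mathcal E(u)=O(u^{s-1})$ as $u\to0$, so

$$\langle Y^<\rangle=(s-1)\int_0^{u_0}\mathcal E(u)\frac{du}u-\mathcal E(u_0).\tag{6}$$

This proves the last bound in (3). Taking $u_0=1$ proves the middle one.

Finally, multiply (5) by $u^{s-1}$, integrate over $(u_0,1)$ at fixed $t$, and drop the negative terms. This gives the inequality in (4), with

$$\Phi=\int_{u_0}^1u^{s-1}\dot A_u(A_u+B_u)\,du.$$

Since $\dot A_u(t)=-\int_0^\infty e^{-ur}A_u(t-r)\,dr$, we have $\|\dot A_u\|_2\le\|A_u\|_2/u$. Hence $\|\Phi\|_1\le2\int_{u_0}^1\mathcal E(u)u^{-2}du\le C/u_0$. ∎

## III. Decoupling and the absence of BKT transitions

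### A. Decoupling across a finite window

The first consequence of Lemma 1 is that a window of bounded length, placed at a typical position, almost decouples its two sides.

**Proposition 2.** *For every $\eta>0$ there is $b<\infty$ with the following property. For all $L\ge1$ and all $U$ living in $[0,L]$, there is a function $\chi\ge0$ with $L^{-1}\int_0^L\chi(t)\,dt\le\eta$ such that*

$$|\mathrm{Cov}_U(F,F')|\le\chi(t)\,(E_UF^4\;E_UF'^4)^{1/4}$$

*whenever $F$ depends only on particles with $x<t$, and $F'$ only on those with $x\ge t+b$.*

*Proof.* Fix an integer $n\ge2$ and numbers $K,Q\ge1$. By (3), some $u_0\in[e^{-Q},1]$ satisfies $\mathcal E(u_0)\le C/Q$. Put $\ell=K/u_0$. The points $t_j=t+(j-1)\ell$, $1\le j\le n$, cut the axis into pieces $I_0,\dots,I_n$. Define

$$J_{jk}=\tfrac12V(I_j,I_k),\qquad X=J_{0n},\qquad \Delta=\sum_{k-j\ge2,\ (j,k)\ne(0,n)}|J_{jk}|.$$

We write $o(1)$ for any quantity bounded by $C_n(K^{-1}+K^{2-s'}+KQ^{-1/2})$, with $C_n$ independent of $L$ and $U$.

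*Step 1: the size of the couplings.* Let $I$ lie to the left of $I'$, with each endpoint either infinite or of the form $t+\text{const}$. Let $d$ be the distance between them. For $I=[a,a')$, the left factor

$$A_u^I=A_u(a')-e^{-u|I|}A_u(a)$$

has norm at most $2\|A_u\|_2$. The same holds for the analogous right factor $B_u^{I'}$, and

$$v(I,I')=\int_0^1u^{s-1}e^{-ud}A_u^IB_u^{I'}\,du.$$

By (3) and (b),

$$\|v(I,I')\|_1\le C,\qquad \|v^>(I,I')\|_1+\|w(I,I')\|_1\le Ce^{-K}+CK^{2-s'}\ \ \text{if }d\ge\ell.\tag{7}$$

Now suppose that one of the two segments has length at most $n\ell$. Integrate by parts in its factor, using $\sqrt c\,d\nu=dA_{u_0}+u_0A_{u_0}\,dx$. For $u\le u_0$ this bounds the norm of that factor by

$$(2+2u_0n\ell)\,\|A_{u_0}\|_2\le CnK\,u_0^{-s/2}Q^{-1/2}.$$

For the other factor, Cauchy–Schwarz and (3) give $\int_0^{u_0}u^{s-1}\|A_u\|_2\,du\le Cu_0^{s/2}$. Therefore

$$\|v^<(I,I')\|_1\le CnKQ^{-1/2}.\tag{8}$$

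Every term of $\Delta$ is covered by both (7) and (8). For $0\le r\le\ell$ we also have

$$2X(t)-Y^<(t+r)=(v^>+w)(I_0,I_n)-v^<\bigl([t,t+r),[t+r,\infty)\bigr)-v^<\bigl(I_0,[t+r,t_n)\bigr).$$

Consequently

$$\|\Delta\|_1=o(1),\qquad \|2X-Y^<(\cdot+r)\|_1=o(1).\tag{9}$$

*Step 2: the end-to-end coupling.* Let $\mathbf E$ denote expectation over the replicas and over $t$ uniform in $[0,L]$. The function $X$ vanishes for all other $t$. Thus (3) and (9) give

$$\mathbf EX\ge-o(1).\tag{10}$$

Average (4) over $[t,t+\ell]$. The term $\partial_t\Phi$ contributes at most $2\|\Phi\|_1/\ell\le C/K$ in the norm $\|\cdot\|_1$. By (9), $X$ is then bounded above by a function with $\|\cdot\|_2\le C$ plus a function with $\|\cdot\|_1=o(1)$. Hence, for $M\ge1$,

$$\mathbf E(X-M)_+\le C/M+o(1),\tag{11}$$

where $C$ does not depend on $n$.

*Step 3: an Ising ring.* For $\tau\in\{\pm1\}^{n+1}$, exchange the replicas in the pieces with $\tau_j=-1$. This preserves the reference measure. The total energy becomes $\sum_{j<k}J_{jk}\tau_j\tau_k$ plus a term independent of $\tau$.

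Let $m$ be the mean of $\tau_0\tau_n$ in this Ising model. If an integrable observable $O$ is multiplied by $\tau_0\tau_n$ under the exchanges, then averaging over them gives

$$E\,O=E[O\,m].\tag{12}$$

Summing over the inner spins yields

$$m=-\tanh(X+\vartheta),\qquad |\vartheta|\le\operatorname{artanh}\Bigl(\prod_{j=1}^n\tanh|J_{j-1,j}|\Bigr)+\Delta.\tag{13}$$

The first term in the bound is the exact effective coupling of a nearest-neighbor chain. The other bonds change it by at most $\Delta$.

The couplings $J_{j-1,j}$ are tight, uniformly in all parameters. Their $v$-part is controlled by (7). Their $w$-part is at most the sum of $|w|$ over all pairs straddling $t_j$. By (b), this sum is dominated by the same sum for a Poisson process on the whole cylinder, which is almost surely finite and has a law independent of $t_j$.

Given $\epsilon>0$, choose $M_1$ so that each $|J_{j-1,j}|$ exceeds $M_1$ with probability at most $\epsilon$. With probability at least $1-2\epsilon$, at least half of them are at most $M_1$. The product in (13) is then at most $(\tanh M_1)^{n/2}$. It follows that

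$$\mathbf E\min(2,|\vartheta|)\le\epsilon_n+o(1),\tag{14}$$

where $\epsilon_n\to0$ as $n\to\infty$, uniformly in the other parameters.

*Step 4: conclusion.* Let $g(X)$ be $X$ truncated to $[-M,M]$. By (12) and (13),

$$\mathbf Eg(X)\le-\mathbf E[g(X)\tanh X]+M\,\mathbf E\min(2,|\vartheta|).$$

We have $X\le g(X)+(X-M)_+$ and $g(X)\tanh X\ge\tanh^2X$. Combining these with (10), (11) and (14) gives

$$\mathbf E\tanh^2X\le C/M+M\epsilon_n+M\,o(1).$$

Choose $M$, $n$, $K$ and $Q$ large, in this order. Then $\mathbf Em^2$ is as small as we wish.

Take $b=nKe^Q\ge t_n-t_1$. Applying (12) to $(F(\omega)-F(\omega'))(F'(\omega)-F'(\omega'))$ gives

$$\mathrm{Cov}(F,F')=\tfrac12E\bigl[(F(\omega)-F(\omega'))(F'(\omega)-F'(\omega'))\,m\bigr].$$

Hölder's inequality proves the proposition with $\chi(t)=2(Em^2)^{1/2}$. ∎

### B. Fluctuations

Put $\mathrm{Lip}\,\Theta=\sup_{\omega,p}|\Theta(\omega+p)-\Theta(\omega)|$. Let $G(L)$ be the supremum of $1+\mathrm{Var}_U\Theta$ over all $\Theta$ with $\mathrm{Lip}\,\Theta\le1$ and all fields living in a segment of length $L$. By (b), $G$ is finite, and it is nondecreasing.

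**Proposition 3.** *For every $\gamma>0$ there is $C_\gamma$ such that $G(L)\le C_\gamma L^{1+\gamma}$ for $L\ge1$.*

*Proof.* Let $U$ live in $[0,L]$, with $\mathrm{Lip}\,\Theta\le1$ and $E_U\Theta=0$. Reveal the particles from left to right and consider the martingale of conditional expectations of $\Theta$.

By (a), the conditional variance of $\Theta$ never exceeds $G(L)$. The martingale is continuous between particles, and by (2) its jumps are at most $1+c_0^{-1}G(L)^{1/2}$. The martingale John–Nirenberg inequality [21] states that jumps at most $A$ and conditional variances at most $A^2$ imply a centered fourth moment at most $CA^4$. Thus

$$E_U\Theta^4\le C\,G(L)^2.\tag{15}$$

Fix a small $\eta>0$ and apply Proposition 2 with $\eta^2$ in place of $\eta$. Some $t\in[L/2,L/2+\eta L]$ has $\chi(t)\le\eta$. Suppose that $L\ge b/\eta$, and put $L'=(\frac12+2\eta)L$.

Let $\varphi$ and $\psi$ be the conditional expectations of $\Theta$ given the particles with $x<t$ and with $x\ge t+b$, respectively. By (a), both $E(\Theta-\varphi)^2$ and $E(\Theta-\psi)^2$ are at most $G(L')-1$. By (15) and Jensen's inequality,

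$$E\varphi^2=E[\varphi(\Theta-\psi)]+E[\varphi\psi]\le\tfrac12E\varphi^2+\tfrac12G(L')+C\eta\,G(L).$$

Adding $E(\Theta-\varphi)^2$ and taking the supremum gives

$$G(L)\le2G(L')+2C\eta\,G(L),$$

with $C$ independent of $\eta$. Iteration bounds $G$ by a power of $L$ whose exponent tends to 1 as $\eta\to0$. ∎

### C. The response to one particle

**Proposition 4.** *Let $a\equiv1$, or let $a(p)=(1+|x_p-x_0|)^{-s}$ for some $x_0$. Put $[\Theta]=\sup_{\omega,p}|\Theta(\omega+p)-\Theta(\omega)|/a(p)$. Then, for every field $U$ and every point $p$,*

$$|E_{U+V_p}\Theta-E_U\Theta|\le C\,a(p)\,[\Theta].\tag{16}$$

*Proof.* Fix $\gamma>0$ with $1+\gamma<2s/(s+1)$, and put $\bar G=C_\gamma L^{1+\gamma}$. The length $L$ will be fixed below. We may replace the decaying weight by the equivalent one $(1+|x-x_0|/L)^{-s}$.

Suppose that a field lives in a segment $D$ of length $L$, at distance $r$ from $p$. Then $\mathrm{Var}f_p\le\min(1,C\bar Gr^{-2s})$. By (2), adding $V_p$ changes the expectation of $\Theta$ by at most

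$$k(r)\,[\Theta]\sup_Da,\qquad k(r)=C\bar G^{1/2}\min(1,\bar G^{1/2}r^{-s}).\tag{17}$$

Our choice of $\gamma$ ensures that

$$\int_0^\infty k(r)\,dr=C\bar G^{(s+1)/2s}=o(L),\qquad \bar GL^{1-s}=o(L).$$

Let $D_z=[z,z+L]$. We claim that, for large $L$,

$$\int_{z:\,p\notin D_z}k(\mathrm{dist}(p,D_z))\,\sup_{D_z}a\;dz\le\frac L2\,a(p).\tag{18}$$

This is immediate for $a\equiv1$. For the decaying weight, the left side is at most $2^s\int_{\mathbb R}k(|r|)\,a(x_p+r)\,dr$. Put $d=L+|x_p-x_0|$. The region $|r|\le d/2$ contributes at most $Ca(p)\int k$. The remaining region contributes at most

$$C\bar Gd^{-s}\int a\le C\bar GL^{1-s}a(p).$$

This proves (18). Fix such an $L$.

Let $\Lambda$ be a bounded segment that contains $p$ and in which $U$ lives. Restrict all configurations to $\Lambda$. Let $T_z$ be the conditional expectation under $P_U$ given the particles outside $D_z$. Let $T$ be the average of $T_z$ over the $z$ for which $D_z$ meets $\Lambda$, an interval of length $S=|\Lambda|+L$.

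Adding a particle at $q\in D_z$ does not change $T_z\Theta$. Adding it at $q\notin D_z$ changes $T_z\Theta$ by at most $a(q)[\Theta]$ plus the quantity (17). Hence (18) gives

$$[T\Theta]\le\Bigl(1-\frac L{2S}\Bigr)[\Theta].$$

Define $T'$ and $E'$ in the same way from $U+V_p$. By (17) and (18),

$$\sup|(T'-T)\Theta|\le\frac{C_L}{S}\,a(p)\,[\Theta].$$

The contraction implies $E'T^j\Theta\to E_U\Theta$. Since $E'T'=E'$,

$$E'\Theta-E_U\Theta=\sum_{j\ge0}E'(T'-T)T^j\Theta.$$

Summing the geometric series cancels $S$ and proves (16). ∎

*Proof of parts (ii) and (iii).* Let $F$ be a bounded observable of a bounded segment containing $x_0$. Adding particles one at a time in (16) gives

$$|E_{U+V_\omega}F-E_UF|\le C_F\sum_{p\in\omega}(1+|x_p-x_0|)^{-s}.\tag{19}$$

This extends to infinite $\omega$ by dominated convergence.

Every Gibbs state has intensity at most $\lambda$. Condition it on the outside of a large segment $\Lambda$ and apply (19). Its expectation of $F$ differs from the free-boundary expectation in $\Lambda$ by at most $C_F\lambda\int_{\Lambda^c}(1+|x-x_0|)^{-s}dx$, which tends to zero. This proves uniqueness.

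The same estimate shows that the free-boundary expectations converge. Their limit is a Gibbs state, because (b) makes the field of distant particles uniformly small in probability.

For (iii), condition in finite volume on the particles in the unit segment on which $F'$ depends. By (19), the conditional expectation of $F$ differs from a constant by at most $C\sup|F|\,(1+r)^{-s}$ times the number of those particles. This bounds the covariance, and the bound passes to the limit. ∎

### D. Zeros of the partition function

A BKT transition is of infinite order, so excluding it requires analyticity. Rescale $V$ so that $\beta_0=1$. Write $\zeta=(\beta,\lambda)\in\mathbb C^2$ and $\zeta_0=(1,\lambda_0)$, with the convention $e^{-\beta\infty}=0$. All expectations below are taken at $\zeta_0$.

**Proposition 5.** *There is $\delta>0$ such that $Z_\zeta(U)\ne0$ and $|\ln Z_\zeta(U)|\le C|\Lambda|$ whenever $|\zeta-\zeta_0|\le\delta$ and $U$ lives in a bounded segment $\Lambda$.*

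*Proof.* Fix $\Lambda$, and let $\varepsilon\le1$ and $\delta$ be small constants chosen below. Suppose that no $Z_\zeta(U)$ vanishes on a closed ball of radius $\delta'\le\delta$ about $\zeta_0$. Using the logarithm that is continuous in $\zeta$ and real at $\zeta_0$, put

$$\Psi(U)=\ln\frac{Z_\zeta(U)}{Z_{\zeta_0}(U)},\qquad \mu=\sup_{\zeta,U,q}|\Psi(U+V_q)-\Psi(U)|.$$

Call $\delta'$ *good* if, in addition, $\mu\le\varepsilon$. We first show that a good radius satisfies $\mu\le\varepsilon/2$.

Change a field $U$ into $U'$ from left to right and differentiate in the position of the interface. As in [14], this gives

$$\ln\frac{Z_\zeta(U')}{Z_\zeta(U)}=\int\lambda\bigl(e^{-\beta U'(q)}-e^{-\beta U(q)}\bigr)R_\zeta(U^q,q)\,dq,\tag{20}$$

where $U^q$ equals $U'$ to the left of $q$ and $U$ to the right. By the definition of $\mu$, we have $|R_\zeta-R_{\zeta_0}|\le2\mu$.

For $U'=U+V_p$, the prefactor in (20) vanishes where $U=\infty$ and is at most $C\min(1,V(p,q))$ elsewhere. By Cauchy's estimate, it differs from its value at $\zeta_0$ by at most $C\delta\min(1,V(p,q))$. Therefore

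$$|\Psi(U+V_p)-\Psi(U)|\le C(\mu+\delta)\int_{\{U<\infty\}}\min(1,V(p,q))\,dq.\tag{21}$$

Let $L\ge1$ and let $D$ be a segment of length at most $4L$. For a field $W$ living in $\Lambda$, let $W^D$ equal $\infty$ on $D$ and $W$ elsewhere. Separating the particles in $D$ gives

$$Z_\zeta(W)=\sum_{j\ge0}\frac1{j!}\int_{D^j}\xi_\zeta(\omega)\,Z_\zeta(W^D+V_\omega)\,d\omega,$$

where $\xi_\zeta(\omega)$ is the Gibbs weight of these $j$ particles in the field $W$. We have three bounds:

- $|\xi_\zeta-\xi_{\zeta_0}|\le C\delta(2\lambda_0)^j$, by Cauchy's estimate;
- $Z_{\zeta_0}(W^D+V_\omega)\le Z_{\zeta_0}(W)$;
- $|\Psi(W^D+V_\omega)-\Psi(W^D)|\le j\mu$.

Divide by $Z_{\zeta_0}(W)e^{\Psi(W^D)}$ and expand the exponential. These bounds and (b) give

$$e^{\Psi(W)-\Psi(W^D)}=1+E_W\bigl[\Psi(W^D+V_{\omega\cap D})-\Psi(W^D)\bigr]+O_L(\delta+\mu^2).$$

If $\varepsilon$ and $\delta$ are small in terms of $L$, the right side stays near 1 throughout the ball. Taking its logarithm,

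$$\Psi(W)=E_W\Psi(W^D+V_{\omega\cap D})+O_L(\delta+\mu^2).\tag{22}$$

Now take $D=[x_q-h,x_q+h]$ with $h\in[L,2L]$, and put $\Theta_h(\omega)=\Psi(U^D+V_{\omega\cap D})$. Subtract (22) for $W=U$ from (22) for $W=U+V_q$. The field $U^D$ is infinite within axial distance $L$ of $q$, so (21) yields

$$\Psi(U+V_q)-\Psi(U)=(E_{U+V_q}-E_U)\Theta_h+O\bigl((\mu+\delta)L^{1-s}\bigr)+O_L(\delta+\mu^2).$$

Also by (21), adding a particle in $D$ at distance $r$ from its ends changes $\Theta_h$ by at most $C(\mu+\delta)(1+r)^{1-s}$. Adding a particle outside $D$ does not change it. The average of $\Theta_h$ over $h\in[L,2L]$ therefore has Lipschitz constant at most $C(\mu+\delta)\theta_L$, where

$$\theta_L=\frac1L\int_0^{2L}(1+r)^{1-s}dr\longrightarrow0\quad(L\to\infty).$$

Average the preceding identity over $h$, and apply (16) with $a\equiv1$ to its real and imaginary parts. Since $L^{1-s}\le C\theta_L$, we get

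$$\mu\le C\theta_L(\mu+\delta)+C_L(\delta+\mu^2).$$

Choose $L$ so that $C\theta_L\le\frac14$, then $\varepsilon\le1/(4C_L)$, and finally $\delta$ small. This gives $\mu\le\varepsilon/2$. None of these choices depends on $\Lambda$.

For a good radius, (20) starting from the field $\infty$ gives $|\ln Z_\zeta(U)|\le C|\Lambda|$. At fixed $\Lambda$, the functions $Z_\zeta(U)$ are thus bounded away from zero, and they are Lipschitz in $\zeta$ uniformly in $U$. The good radii therefore form a closed subset of $[0,\delta]$. By the improved bound on $\mu$, this subset is also open. It contains 0, so it contains $\delta$. ∎

### E. The free energy

For real parameters, $\ln\Xi_H$ is subadditive because $V\ge0$. Hence the limit $\Pi(\beta,\lambda)=\lim H^{-1}\ln\Xi_H$ exists. By Proposition 5 and Vitali's theorem, it is real analytic and all derivatives converge.

The density $\varrho=\lambda\partial_\lambda\Pi$ satisfies $c_0\lambda\le\varrho\le\lambda$. Ginibre's inequality for nonnegative potentials [22] reads

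$$\mathrm{Var}\,N\ge \frac{EN}{1+\lambda\int(1-e^{-\beta V_p(q)})\,dq}.$$

It gives $\partial_\lambda\varrho>0$.

To pass to fixed $N$, let $N\le\bar\varrho H$. Choose $M$ so that $\{V_p>M\}$ has measure at most $1/(4\bar\varrho)$. For $N$ given particles, these sets cover at most a quarter of $[0,H]$. Off them, $V_\omega$ has integral at most $C_MN$. By Markov's inequality, a further particle can be inserted at bounded cost on half of the segment. Thus

$$c(\bar\varrho)\,H\,Z_{N,H}\le(N+1)Z_{N+1,H}\le H\,Z_{N,H}.\tag{23}$$

The lower bound gives $\Pi\ge\bar\varrho\ln\lambda-C(\bar\varrho)$ for every $\bar\varrho$. By convexity in $\ln\lambda$, the density tends to infinity with $\lambda$. The equation $\varrho(\beta,\lambda)=1/(2\pi y)$ therefore has a unique solution $\lambda(\beta,y)$, which is real analytic.

At this activity, the particle number has mean $\varrho H+o(H)$ and variance $O(H)$. So some value $N=\varrho H+o(H)$ has probability at least $1/H$. By (23), changing $N$ by $o(H)$ changes $\ln Z_{N,H}$ by $o(H)$. It follows that the limit defining $f$ exists and

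$$\beta f(\beta,y)=\ln\lambda(\beta,y)-2\pi y\,\Pi\bigl(\beta,\lambda(\beta,y)\bigr).$$

This function is real analytic, which completes the proof of the theorem. ∎

## IV. Discussion

We have shown that the rearrangements of repulsive particles on a cylinder are not phase transitions at any positive temperature, however strong the compression. Analyticity excludes the essential singularity of a BKT point. Part (iii) makes the susceptibility of every bounded local observable finite, which excludes a critical phase. By uniqueness, the Gibbs state has all the symmetries of $V$, so there is no long-range helical or chiral order.

The sign of the tail enters through identity (6). For a repulsive tail, every scale contributes positively to the mean energy gained by a random cut. Detailed balance bounds the total gain, so most scales are weak. For an attractive $1/r^2$ tail the contributions have the opposite sign, and the BKT mechanism of [11] can operate.

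The theorem has three limits.

- It concerns $T>0$. The analysis in [6] has no explicit temperature, and we have read its conjecture on melting as a statement about the thermal particle system. Ground-state level crossings such as those in [5] are not excluded. At positive temperature they become analytic crossovers, which may be very sharp.
- The diameter is fixed while $N\to\infty$, as in Levitov's model. Our constants are not uniform as $y\to0$, and we make no claim about melting in the infinite plane.
- The $1/r^2$ potential is covered when $r$ is the geodesic or chord distance. Its sum over periodic images has the nonintegrable tail $1/(2|x|)$, which corresponds to the pole of the Eisenstein series subtracted in [6]. The theorem covers the image sum for every $\sigma>2$, but not this renormalized endpoint, which requires a neutralizing background and remains open.
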